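\documentclass{amsart}

\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}

\title{Immersed M\"{o}bius bands and square roots of longitudes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Hughes and Kim proved that the knots with immersed crosscap number 1 are exactly the nontrivial $(2p,q)$-torus and $(2p,q)$-cable knots. We give a short proof. An immersed spanning M\"{o}bius band makes a longitude a square in the knot group, and we show that at most two cuts along annuli produce a solid torus in which this longitude is still a square. The argument treats torus and cable knots together, and does not use the classification of annuli or M\"{o}bius bands in knot exteriors.
\end{abstract}

\maketitle

\section{Introduction}

The complexity of a surface spanning a knot $K\subset S^3$ can be minimized over embedded surfaces, or over immersed surfaces which have no singularities near $K$. For orientable surfaces the two minima agree, by a theorem of Gabai \cite{gabai}. For nonorientable surfaces they give two different invariants, the \emph{crosscap number} $\gamma_3(K)$ and the \emph{immersed crosscap number} $\gamma_I(K)$. Clark \cite{clark} showed that the knots with $\gamma_3=1$ are the nontrivial $(2,q)$-torus and $(2,q)$-cable knots, and Hughes and Kim \cite{hk} found the corresponding classification for $\gamma_I$.

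To state it, let $V\subset S^3$ be a solid torus with meridian $m$ and Seifert-framed longitude $l$. A \emph{$(p,q)$-curve} on $\partial V$ is a simple closed curve in the nonzero class $q\cdot m+p\cdot l$. A knot isotopic to such a curve is a \emph{$(p,q)$-torus knot} if $V$ is unknotted, and a \emph{$(p,q)$-cable knot} if $V$ is knotted and $|p|\geq 2$.

\begin{thm}[Hughes--Kim]
\label{thm:main}
Let $K$ be a knot in $S^3$. Then $\gamma_I(K)=1$ if and only if $K$ is a nontrivial $(2p,q)$-torus or $(2p,q)$-cable knot.
\end{thm}

The proof in \cite{hk} first shows that $K$ is a torus or cable knot, using the annulus theorem \cite{cf}, Clark's theorem, and Simon's classification of annuli in knot exteriors \cite{simon73}. It then rules out odd parameters case by case. Torus knots are handled with a presentation of the knot group. For cable knots, a cut-and-paste argument moves the band to one side of the cabling annulus. One side is then handled by the annulus theorem and Simon's classification again, and the other by re-embedding and twisting.

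We replace this case analysis with one observation: a $(p,q)$-curve on $\partial V$ is a square in $\pi_1(V)\cong\mathbb{Z}$ exactly when $p$ is even. It is therefore enough to find \emph{some} solid torus which has a longitude of $K$ on its boundary and contains a square root of it. We cut the exterior of $K$ along an annulus, keep a piece containing a square root, and repeat. Alexander's torus theorem stops this process after at most two cuts. The only results of 3-manifold topology that we quote for Theorem~\ref{thm:main} are Alexander's theorem, the loop theorem, and the annulus theorem in the form used in \cite{hk}.

Several ingredients come from earlier work. From \cite{hk} we take the construction of the bands, the two applications of the annulus theorem, and the idea of passing to one side of an annulus while controlling the boundary curve by its nonzero framing. We carry out this last step with a standard fixed point argument on a tree \cite{serre}. Applying Alexander's theorem to the pieces cut off by an annulus is classical; see \cite{simon76,hw}, and compare \cite[Section~5]{vs}. Roots and centralizers of peripheral elements were studied by Simon \cite{simon76}, and the group-theoretic content of Theorem~\ref{thm:main} can also be extracted from the much deeper theory of characteristic submanifolds \cite{js,johannson}. Our contribution is the short argument, which needs neither of these.

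The preprint version of \cite{hk} contains a second theorem, on closed surfaces. For completeness we derive it in Section~\ref{sec:homology} from the lens space examples recorded by Du and Zhao \cite{dz}.

\begin{thm}[Hughes--Kim]
\label{thm:homology}
Let $n\geq 2$. Some closed oriented 3-manifold $Y_n$ has a class $\alpha_n\in H_2(Y_n;\mathbb{Z}_2)$ which is represented by an immersed $\mathbb{RP}^2$, and all of whose embedded representatives have a component $S$ with $\chi(S)\leq 1-n$.
\end{thm}

\section{Immersed spanning surfaces}
\label{sec:spanning}

An \emph{immersed spanning surface} for $K$ is an immersion $h:\Sigma\to S^3$ of a compact connected surface with $h(\partial\Sigma)=K$, such that some collar $C$ of $\partial\Sigma$ is embedded by $h$ and satisfies $h^{-1}(h(C))=C$. For nontrivial $K$, the number $\gamma_I(K)$ is the least first Betti number of a nonorientable such $\Sigma$. The unknot has $\gamma_I=0$ by convention. Thus $\gamma_I(K)=1$ means that $K$ is nontrivial and has an immersed spanning M\"{o}bius band.

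We begin with the easy direction of Theorem~\ref{thm:main}, writing the construction of \cite{hk} as a formula.

\begin{prop}
\label{prop:band}
If $p\neq 0$, then a $(2p,q)$-curve on the boundary of a solid torus $V\subset S^3$ has an immersed spanning M\"{o}bius band in $V$.
\end{prop}

\begin{proof}
Identify $V$ with $S^1\times D^2\subset\mathbb{C}^2$ so that $l=S^1\times\{1\}$. Let $M$ be the quotient of $\mathbb{R}\times[-1,1]$ by $(t,s)\sim(t+2\pi,-s)$. Since $q$ is odd and $p\neq 0$, the formula
\[
h(t,s)=\bigl(e^{ipt},\,s\,e^{iqt/2}\bigr)
\]
defines an immersion $h:M\to V$. Since $2p$ and $q$ are coprime, for $0<r\leq 1$ it maps the circle $|s|=r$ bijectively onto a $(2p,q)$-curve on the torus $S^1\times\{|z|=r\}$. Hence $C=\{|s|\geq\frac12\}$ is a collar of the required kind.
\end{proof}

\section{Essential annuli}
\label{sec:essential}

We use two classical facts about tori in $S^3$ (see \cite[Chapter~4]{rolfsen}). By Alexander's theorem, such a torus bounds a solid torus on at least one side. If a side $X$ is not a solid torus, then it is the exterior of a nontrivial knot, and the loop theorem implies that $\pi_1(\partial X)\to\pi_1(X)$ is injective.

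Let $\Sigma$ be an annulus or a M\"{o}bius band. A map $(\Sigma,\partial\Sigma)\to(Y,\partial Y)$ is \emph{essential} if it is injective on $\pi_1$ and the image of a spanning arc of $\Sigma$ cannot be homotoped into $\partial Y$ with its endpoints fixed.

\begin{thm}[Annulus theorem, {\cite[Theorem 4]{cf}}]
\label{thm:annulus}
Let $f$ be an essential map of an annulus into a compact orientable 3-manifold $Y$, and suppose that $f$ embeds the boundary of the annulus. Then $Y$ contains a properly embedded essential annulus or M\"{o}bius band whose boundary lies in the image of that boundary.
\end{thm}

In what follows, all fundamental groups are based at a point of an oriented curve $\kappa$, and we also write $\kappa$ for its homotopy class.

\begin{lem}
\label{lem:cut}
Let $X$ be the exterior of a nontrivial knot, and let $\kappa$ be an essential simple closed curve on $\partial X$ which is a square in $\pi_1(X)$. Then a properly embedded annulus $A$, with boundary consisting of $\kappa$ and a parallel curve, cuts $X$ into pieces $X_1$ and $X_2$ bounded by tori. Moreover
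\[
\pi_1(X)=\pi_1(X_1)*_{\langle\kappa\rangle}\pi_1(X_2),
\]
and $\langle\kappa\rangle\cong\mathbb{Z}$ is a proper subgroup of both factors.
\end{lem}

\begin{proof}
Write $\kappa=x^2$, and let $P\cong\mathbb{Z}^2$ be the subgroup $\pi_1(\partial X)$ of $\pi_1(X)$. Since $\kappa$ is primitive in $P$, it has infinite order and $x\notin P$. Since $x$ commutes with $\kappa$, there is a map of an annulus into $X$ which runs along $\kappa$ on both boundary circles and along $x$ on a spanning arc. This map is therefore essential. Slide one boundary circle along $\partial X$ to a disjoint copy of $\kappa$, and let $\Sigma$ be the surface given by Theorem~\ref{thm:annulus}.

Let $A=\Sigma$ if $\Sigma$ is an annulus, and otherwise let $A$ be the frontier of a regular neighborhood of $\Sigma$. After an isotopy $\kappa\subset\partial A$, and $\partial A$ divides $\partial X$ into annuli $B_1$ and $B_2$. Closed surfaces in $S^3$ are orientable and separating, so $A$ cuts $X$ into pieces $X_i$ bounded by the tori $A\cup B_i$. Van Kampen's theorem gives the amalgam.

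It remains to see that $\kappa$ generates neither factor. Suppose that $\Sigma=A$. If $\kappa$ generated $\pi_1(X_i)$, then $\pi_1(B_i)\to\pi_1(X_i)$ would be onto. A spanning arc of $A$ could then be homotoped into $B_i$ with its endpoints fixed, although $A$ is essential. Suppose instead that $\Sigma$ is a M\"{o}bius band, with neighborhood $X_1$. Then $\kappa$ is the square of a generator of $\pi_1(X_1)\cong\mathbb{Z}$. If $\kappa$ generated $\pi_1(X_2)$, then $\pi_1(X)=\pi_1(X_1)$ would be cyclic, although it contains $P$.
\end{proof}

\section{Knots spanned by immersed M\"{o}bius bands}
\label{sec:main}

We first show that a square root survives in one of the two pieces.

\begin{lem}
\label{lem:root}
Let $G=G_1*_{\langle\kappa\rangle}G_2$, where $\kappa$ has infinite order in the abelianization of $G$. If $\kappa$ is a square in $G$, then it is a square in $G_1$ or in $G_2$.
\end{lem}

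\begin{proof}
The group $G$ acts on its Bass--Serre tree \cite[Section~I.4]{serre}, transitively on edges and preserving the bipartition of the vertices. Some edge $e$ has stabilizer $\langle\kappa\rangle$, and its endpoints have stabilizers $G_1$ and $G_2$.

Write $\kappa=x^2$, and let $v$ be an endpoint of $e$. Then $x$ exchanges $v$ and $xv$, so it fixes the midpoint $w$ of the path between them. This path has even length, so $w$ is a vertex. Now $x^2$ fixes both $e$ and $w$, and hence the subtree they span, which contains an edge $ge$ incident to $w$. Thus $y=g^{-1}xg$ fixes an endpoint of $e$, and $y^2$ fixes $e$. In other words, $y$ lies in $G_1$ or $G_2$, and $y^2=\kappa^b$ for some integer $b$. Since $y^2$ is conjugate to $\kappa$, abelianizing gives $b=1$.
\end{proof}

Let $N(K)$ be a closed tubular neighborhood of $K$, with exterior $E(K)$. A \emph{longitude} of $K$ is a simple closed curve on $\partial N(K)$ which crosses a meridian once; its framing is arbitrary.

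\begin{prop}
\label{prop:solid}
Suppose that a longitude $\kappa$ of a nontrivial knot $K$ is a square in $\pi_1(E(K))$. Then $\kappa$ lies on the boundary of a solid torus in $E(K)$ in whose fundamental group it is a square.
\end{prop}

\begin{proof}
Use Lemma~\ref{lem:cut} to write $E(K)=V\cup_A W$. Because $\kappa$ is a longitude, attaching $N(K)$ to either piece just adds a collar along an annulus. The two sides of the torus $\partial V$ are therefore $V$ and $W\cup N(K)\cong W$, and by Alexander's theorem we may assume that $V$ is a solid torus.

Say that $\kappa$ is a $(p,q)$-curve on $\partial V$. As $\langle\kappa\rangle$ is a nontrivial proper subgroup of $\pi_1(V)$, we have $|p|\geq 2$, and so $q\neq 0$. The components of $\partial A$ are parallel both on $\partial V$ and on $\partial N(K)$, and computing their linking number on these two tori gives
\[
|\operatorname{lk}(\kappa,K)|=|pq|\neq 0.
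\]
Hence $\kappa$ has infinite order in $H_1(E(K))$, and so also in $H_1(W)$.

By Lemma~\ref{lem:root}, $\kappa$ is a square in $\pi_1(V)$ or in $\pi_1(W)$. We are finished unless it is a square in $\pi_1(W)$ and $W$ is not a solid torus. In that case Lemma~\ref{lem:cut} cuts $W$ into pieces $W_1$ and $W_2$, and by Lemma~\ref{lem:root} we may assume that $\kappa$ is a square in $\pi_1(W_1)$. The other side of the torus $\partial W_1$ is the union of $V\cup N(K)$ and $W_2$, which meet in an annulus having $\kappa$ as a boundary curve. Its fundamental group is thus
\[
\pi_1(V)*_{\langle\kappa\rangle}\pi_1(W_2).
\]
This group is nonabelian, since $\langle\kappa\rangle$ is a proper subgroup of both factors. By Alexander's theorem, $W_1$ must then be a solid torus.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
A nontrivial $(2p,q)$-torus or $(2p,q)$-cable knot has $p\neq 0$, so it has $\gamma_I=1$ by Proposition~\ref{prop:band}.

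Conversely, suppose that $\gamma_I(K)=1$. Then $K$ is nontrivial and has an immersed spanning M\"{o}bius band. Choose $N(K)$ so that it meets the band only in an embedded collar. The rest of the band is a M\"{o}bius band mapped into $E(K)$, with boundary a longitude $\kappa$. The boundary of a M\"{o}bius band is homotopic to the square of its core, so $\kappa$ is a square in $\pi_1(E(K))$. By Proposition~\ref{prop:solid}, $\kappa$ is a $(2p,q)$-curve on the boundary of some solid torus. Since $\kappa$ is isotopic to the nontrivial knot $K$, we have $p\neq 0$. Thus $K$ is a $(2p,q)$-torus knot if this solid torus is unknotted, and a $(2p,q)$-cable knot if it is knotted.
\end{proof}

\section{$\mathbb{Z}_2$-homology classes in lens spaces}
\label{sec:homology}

Bredon and Wood \cite{bw} proved that every closed connected nonorientable surface embedded in $L(2k,1)$ has Euler characteristic at most $2-k$. The following deduction is the one indicated in \cite{dz}.

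\begin{proof}[Proof of Theorem~\ref{thm:homology}]
Let $k=n+1$, and form $Y_n=L(2k,1)$ by gluing a solid torus $V'$ to a solid torus $V$ so that a meridian disk of $V'$ is bounded by a $(2k,1)$-curve on $\partial V$. This disk and the band of Proposition~\ref{prop:band} form an immersed $\mathbb{RP}^2$. It crosses the core of $V'$ once, so its class $\alpha_n\in H_2(Y_n;\mathbb{Z}_2)$ is nonzero. An embedded representative of $\alpha_n$ must have a component $S$ with nonzero class, and $S$ is nonorientable because $H_2(Y_n;\mathbb{Z})=0$. Hence $\chi(S)\leq 2-k=1-n$.
\end{proof}

\end{document}
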